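\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ipc}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[Two-sided Agmon estimates]{Two-sided Agmon estimates for tight binding Hamiltonians via the landscape function}
\author{Claude}
\date{Autonomous unpublished manuscript}

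\begin{abstract}
Let $H=-\Delta+V$, $V\ge0$, be a discrete Schr\"odinger operator on a cube in $\Z^d$, and let $u=H^{-1}1$ be its landscape function. Wang and Zhang, and later Filoche, Mayboroda and Tao, bounded the eigenfunctions of $H$ from above using an Agmon distance built from $1/u$. We show that this distance can miss the true decay rate by an arbitrarily large factor, and that adding the total variation of $\ln u$ corrects it for every potential. The new distance gives exponential bounds from above \emph{and from below} for the total density of the low energy modes at each site, and for the Green's function. The constants in the exponents depend only on $d$, and no regularity of $V$ is assumed. The lower bounds come from a Harnack inequality in the new distance. Both periodic and Dirichlet boundary conditions are treated. We also remove the parity restriction from the decay estimate for the high energy modes.
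\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

An eigenfunction of a Schr\"odinger operator $H=-\Delta+V$ is called localized if it is exponentially small away from a small part of the domain. When $V$ has wide barriers, the decay is described by Agmon's theory \cite{Ag}. Localization also occurs for disordered potentials \cite{An}. There the classically allowed region may come close to every point, and the Agmon distance of $V$ then carries little information.

The landscape function of Filoche and Mayboroda \cite{FM} is the solution of $Hu=1$. Arnold, David, Filoche, Jerison and Mayboroda \cite{ADFJM} proved that $1/u$ can take the place of $V$ in Agmon's estimate. Wang and Zhang \cite{WZ} obtained the corresponding theorem on the lattice: if $H\varphi=\mu\varphi$ and $\mu\le V_{\max}-\delta$, then
\begin{equation}\label{eq:WZ}
\sum_{h^{\rm WZ}_n\ge1}e^{c_1h^{\rm WZ}_n}\varphi_n^2\le\frac{C_0}{\delta}\sum_n\varphi_n^2,
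\qquad c_1=c_1(d),\quad C_0=C_0(d,V_{\max}).
\end{equation}
Here $h^{\rm WZ}_n$ is the distance from $n$ to $\{1/u\le\mu+\delta\}$, when each edge has as its length the smaller of the values of $\ln(1+\sqrt{(1/u-\mu)_+})$ at its endpoints. Filoche, Mayboroda and Tao \cite{FMT} improved the distance and the constants, and extended the result to symmetric $M$-matrices. Further Agmon estimates on graphs are due to Keller and Pogorzelski \cite{KP} and Steinerberger \cite{St}.

All of these are upper bounds, and they leave open whether the landscape gives the actual rate of decay. The computations in \cite{FMT} suggest that it does up to a constant factor, while those in \cite{SBHH} find that the Agmon distance systematically underestimates the rate. The closest rigorous result that we know concerns $\R^d$, $d\ge3$, and potentials satisfying a scale-invariant Kato condition and a doubling condition. For these, Shen \cite{Sh} proved two-sided exponential bounds on the fundamental solution (see also \cite{MP}), and Poggi \cite{Po} showed that Shen's weight is comparable to $1/u$. As noted in \cite{Po}, both conditions fail for random potentials. The landscape law \cite{DFM,AFMWZ} is two-sided as well, but it counts eigenvalues and does not describe spatial decay. In this paper we answer the question on the lattice for all non-negative potentials.

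We begin with the periodic case and leave the Dirichlet case to Section \ref{sec:diri}. Let $M=\Z^d/K\Z^d$ with $K\ge3$, and write $n\sim m$ for nearest neighbors. Let $0\le v_n\le V_{\max}$, $v\not\equiv0$, and
\begin{equation}\label{eq:H}
(H\varphi)_n=(2d+v_n)\varphi_n-\sum_{m\sim n}\varphi_m,\qquad n\in M .
\end{equation}
Let $Hu=1$ and $U=2+\max u$. Give the edge $n\sim m$ the length
\begin{equation}\label{eq:ell}
\ell(n,m)=\ln\big(1+(u_nu_m)^{-1/4}\big)+|\ln u_n-\ln u_m| .
\end{equation}
The first term is the edge length of \cite{FMT} at zero energy, and the second is our correction. Let $\rho(n,m)$ be the least length of a path from $n$ to $m$. The distance to the effective wells at energy $E$ is
\[
D_n(E)=\min\{\rho(n,m):\ 1/u_m\le E\},\qquad \min\emptyset=+\infty .
\]
Let $\varphi^{(j)}$ be an orthonormal basis of real eigenfunctions, with eigenvalues $\mu_1\le\mu_2\le\cdots$. Let $\cH_\mu$ be the span of those with $\mu_j\le\mu$. Their total density at the site $n$ is
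\begin{equation}\label{eq:N}
\cN_n(\mu)=\sum_{\mu_j\le\mu}\big(\varphi^{(j)}_n\big)^2=\max\{\varphi_n^2:\ \varphi\in\cH_\mu,\ \|\varphi\|\le1\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $d$, such that for all $\mu>0$ and $n\in M$,
\begin{equation}\label{eq:main}
\big((2+\mu)U\big)^{-C}\,e^{-C D_n(\mu/C)}\ \le\ \cN_n(\mu)\ \le\ (3+2\mu)\,e^{-D_n(8\mu)/(2\sqrt d)} .
\end{equation}
\end{theorem}

\begin{remark}
If the second term of \eqref{eq:ell} is deleted, the lower bound is false in every dimension, even for potentials with values in $\{0,1\}$. In the example of Section \ref{sec:example}, our upper bound improves the decay rates given by $1/u$ in \cite{WZ,FMT} by an arbitrarily large factor.
\end{remark}

\begin{remark}
A power of $U$ is needed in \eqref{eq:main}. Indeed, for $v\equiv\varepsilon$ and $\mu=C\varepsilon$ one has $D_n(\mu/C)=0$, while $\cN_n(\mu)=O(\varepsilon^{d/2})$ for large $K$. For a prefactor that is uniform in $K$ and $V$, one can apply the theorem to $H+\varepsilon$, which has the same eigenfunctions and has $U\le2+1/\varepsilon$.
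\end{remark}

The upper bound follows from an estimate of the same form as \eqref{eq:WZ}. It has explicit constants and holds on the whole space $\cH_\mu$.

\begin{theorem}[Theorem \ref{thm:Agmon}]\label{thm:Agmon-intro}
Let $\mu,\delta>0$ and $0\le\theta\le1$, and let $h_n$ be the Agmon weight defined from $\mu,\delta,\theta$ in \eqref{eq:h}. Then
\[
\sum_{n\in M}e^{2h_n}\varphi_n^2\le\Big(1+\frac\mu\delta\Big)\sum_{n\in M}\varphi_n^2\qquad\text{for all }\varphi\in\cH_\mu .
\]
\end{theorem}

The case $\theta=1$ already implies \eqref{eq:WZ}, with a larger weight than those of \cite{WZ,FMT}; see Remark \ref{rem:compare}. The case $\theta=1/2$ produces the second term of \eqref{eq:ell}.

The lower bound is the main new point. It rests on a Harnack inequality, which also describes the Green's function $G=H^{-1}$.

\begin{theorem}\label{thm:Harnack-intro}
There is $C=C(d)$ such that every $f>0$ with $Hf\ge0$ on $M$ satisfies
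\begin{equation}\label{eq:Harnack-intro}
f_n\ge U^{-C}e^{-C\rho(n,m)}f_m,\qquad n,m\in M .
\end{equation}
In particular this holds for the positive ground state. Moreover,
\begin{equation}\label{eq:Green}
U^{-C}e^{-C\rho(n,m)}\le\frac{G(n,m)}{\sqrt{u_nu_m}}\le2e^{-\rho(n,m)/(4\sqrt d)} .
\end{equation}
\end{theorem}

The top of the spectrum is governed by the dual landscape of Lyra, Mayboroda and Filoche \cite{LMF}. The dual form of \eqref{eq:WZ} was proved in \cite{WZ} for even $K$. In Theorem \ref{thm:dual} we obtain the dual upper bounds for every $K$, and the dual lower bound for even $K$.

Our results are deterministic. They do not say how a single excited state is shared among the wells, so they do not prove Anderson localization. A single excited state can also vanish at a site, which is why the lower bound is stated for $\cN_n$.

Several ingredients of the upper bound are known. Using $\sqrt u$ to gain the Hardy weight $|\nabla u|^2/4u^2$ is the supersolution construction of \cite{DFP}; see \cite{KPP} for graphs. An uncertainty principle that controls $\nabla\ln u$ for the landscape appears in \cite{Po}. Theorem 2.7 of \cite{FMT} allows any positive vector in place of $u$, and inserting $\sqrt u$ there gives an upper bound of the same general type for single eigenvectors. The hyperbolic cosine in \eqref{eq:sigma} is familiar from \cite{Da,KR}. We are not aware of an earlier matching lower bound for general potentials.

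Section \ref{sec:periodic} treats the periodic case. The upper bounds are proved in Sections \ref{sec:UP} and \ref{sec:Agmon}, the Harnack inequality in Section \ref{sec:Harnack}, the lower bounds in Section \ref{sec:lower}, and the dual statements in Section \ref{sec:dual}. Section \ref{sec:diri} covers the Dirichlet boundary condition, and Section \ref{sec:example} contains the example.

\section{Two-sided estimates of Agmon type}\label{sec:periodic}

\subsection{Preliminaries}\label{sec:pre}

The letters $C,C_1,C_2,\dots$ denote constants that depend only on $d$, and $C$ may change from line to line. A sum $\sum_{\{n,m\}}$ runs over unordered pairs of neighbors. We write $B(x,r)=\{y:|y-x|_\infty\le r\}$. The matrix $H$ is positive definite and irreducible, and its off-diagonal entries are non-positive. Hence $G(n,m)>0$ for all $n,m$, and $u_n=\sum_mG(n,m)>0$.

Let $X_t$ be the continuous time random walk on $\Z^d$ with generator $\Delta$, and let $q_t(x,y)$ be its transition probabilities. We use three standard bounds (see, e.g., \cite{LL}):
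\begin{equation}\label{eq:free}
\begin{gathered}
q_t(x,y)\le C(1+t)^{-d/2},\qquad \PP(|X_t-X_0|_\infty>r)\le\frac{2dt}{r^2},\\
\sup_{t\ge1}\EE\, e^{|X_t-X_0|_\infty/\sqrt t}\le C .
\end{gathered}
\end{equation}
They follow from $\EE e^{i\xi\cdot(X_t-X_0)}=\exp(-2t\sum_j(1-\cos\xi_j))$, $\xi\in\mathbb C^d$.

The following setting covers both boundary conditions. Let $\Omega\subset\Z^d$, let $v:\Omega\to[0,\infty)$ be bounded, and define $H_\Omega$ on $\ell^\infty(\Omega)$ by \eqref{eq:H}, with the sum restricted to $m\in\Omega$. By the Feynman--Kac formula, the kernel $p_t$ of $P_t=e^{-tH_\Omega}$ is that of the walk killed at rate $v$ and on leaving $\Omega$. It is symmetric, and $0\le p_t\le q_t$. Keeping only the trajectories with one jump gives
\begin{equation}\label{eq:jump}
p_t(x,y)\ge t\,e^{-t(2d+\max(v_x,v_y))},\qquad x\sim y .
\end{equation}
The survival probability $S_x(t)=\sum_yp_t(x,y)\le1$ is non-increasing. Since $S_x'\le-(2d+v_x)S_x+2d$, we have
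\begin{equation}\label{eq:S}
S_x(t)\le e^{-(2d+v_x)t}+\frac{2d}{2d+v_x} .
\end{equation}
If $u>0$ is bounded, $H_\Omega u=1$ and $U=2+\sup u$, then
\begin{equation}\label{eq:uS}
u_x=\int_0^tS_x(s)\,ds+(P_tu)_x\le\int_0^tS_x(s)\,ds+U S_x(t).
\end{equation}
In the periodic case we take $\Omega=\Z^d$ and extend all functions on $M$ periodically. The kernel $p^M_t$ of $e^{-tH}$ on $M$ is then the periodization of $p_t$.

\subsection{An uncertainty principle with a gradient term}\label{sec:UP}

Fix $0\le\theta\le1$ and put
\[
W_n=\frac{\theta}{u_n}+(1-\theta)v_n,\qquad
\tau_{nm}=\Big(1+\theta(1-\theta)\frac{(u_n-u_m)^2}{u_nu_m}\Big)^{1/2}.
\]
Given $w:M\to[0,\infty)$, define edge lengths $\sigma(n,m)\ge0$ by
\begin{equation}\label{eq:sigma}
\cosh\sigma(n,m)=\tau_{nm}+\frac{\sqrt{w_nw_m}}{2d},\qquad n\sim m.
\end{equation}

\begin{lem}\label{lem:UP}
Let $\wh H$ be $H$, or any symmetric matrix obtained from $H$ by changing signs of off-diagonal entries. Suppose that $|g_n-g_m|\le\sigma(n,m)$ whenever $n\sim m$. Then for every real $\varphi$,
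\[
\ipc{e^{2g}\varphi}{\wh H\varphi}\ge\sum_{n\in M}(W_n-w_n)\,e^{2g_n}\varphi_n^2 .
\]
\end{lem}

\begin{proof}
Let $\phi=e^g|\varphi|$. Then
\begin{equation}\label{eq:UP1}
\ipc{e^{2g}\varphi}{\wh H\varphi}\ge\sum_n(2d+v_n)\phi_n^2-2\sum_{\{n,m\}}\cosh(g_n-g_m)\,\phi_n\phi_m .
\end{equation}
The equation $Hu=1$ says that $2d+v_n=1/u_n+\sum_{m\sim n}u_m/u_n$. Since $n$ has at most $2d$ neighbors, it follows that
\[
2d+v_n\ge W_n+\sum_{m\sim n}\Big(\theta\frac{u_m}{u_n}+1-\theta\Big).
\]
The product of $\theta u_m/u_n+1-\theta$ and $\theta u_n/u_m+1-\theta$ equals $\tau_{nm}^2$. The arithmetic-geometric mean inequality on each edge therefore gives
\[
\sum_n(2d+v_n)\phi_n^2\ge\sum_nW_n\phi_n^2+2\sum_{\{n,m\}}\tau_{nm}\phi_n\phi_m .
\]
Insert this in \eqref{eq:UP1}, and use \eqref{eq:sigma} together with
\[
\frac1d\sum_{\{n,m\}}\sqrt{w_nw_m}\,\phi_n\phi_m\le\frac1{2d}\sum_{\{n,m\}}(w_n\phi_n^2+w_m\phi_m^2)\le\sum_nw_n\phi_n^2 .\qedhere
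\]
\end{proof}

With $g=w=0$ the lemma reads $\wh H\ge W$. For $\theta=1$ this is the uncertainty principle of \cite{WZ}, and it gives $\mu_1\ge1/U$.

We have $\cosh\ln(1+b)\le1+b^2/2$ for $b\ge0$. Hence \eqref{eq:sigma} implies
\begin{equation}\label{eq:sigma-lower}
\sigma(n,m)\ge\ln\big(1+d^{-1/2}(w_nw_m)^{1/4}\big).
\end{equation}

\begin{lem}\label{lem:compare}
Let $\theta=1/2$ and $n\sim m$. Then $|\ln u_n-\ln u_m|\le2\sigma(n,m)$. If $w\ge1/(4u)$ at both $n$ and $m$, then $\ell(n,m)\le4\sqrt d\,\sigma(n,m)$.
\end{lem}

\begin{proof}
For $\theta=1/2$ one has $\tau_{nm}=\cosh(\frac12\ln(u_n/u_m))$, which gives the first claim. Under the extra assumption, \eqref{eq:sigma-lower} and the concavity of the logarithm give $\ln(1+(u_nu_m)^{-1/4})\le2\sqrt d\,\sigma(n,m)$. Add the two bounds.
\end{proof}

\subsection{Agmon estimates}\label{sec:Agmon}

For $\mu,\delta>0$ let
\[
J=\{n\in M:\ W_n\le\mu+\delta\},\qquad w_n=(W_n-\mu-\delta)_+ ,
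\]
and let $\sigma$ be given by \eqref{eq:sigma} with this $w$. The Agmon weight is
\begin{equation}\label{eq:h}
h_n=\min\Big\{\sum_{i=1}^p\sigma(\gamma_{i-1},\gamma_i):\ p\ge0,\ \ n=\gamma_0\sim\gamma_1\sim\dots\sim\gamma_p\in J\Big\}.
\end{equation}
If $J$ is empty, then $H\ge W>\mu$, so $\cH_\mu=\{0\}$ and there is nothing to estimate. We assume below that $J\neq\emptyset$.

\begin{theorem}\label{thm:Agmon}
Let $\mu,\delta>0$ and $0\le\theta\le1$. For every $\varphi\in\cH_\mu$,
\begin{equation}\label{eq:Agmon}
\sum_{n\in M}e^{2h_n}\varphi_n^2\le\Big(1+\frac\mu\delta\Big)\|\varphi\|^2 .
\end{equation}
If $\theta=1$, then also
\begin{equation}\label{eq:Agmon2}
\sum_{n\notin J}e^{2h_n}\varphi_n^2\le\frac d\delta\,\|\varphi\|^2 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
Let $\theta=1$. With its largest allowed exponent, \cite[Theorem 2.7]{FMT} is the bound \eqref{eq:Agmon2} for a single eigenvector, with $\sigma$ replaced by $d^{-1/2}\ln(1+(w_nw_m)^{1/4})$. By \eqref{eq:sigma-lower} and concavity, $\sigma$ is at least as large. The ratio of the two lengths tends to $2\sqrt d$ as $w_nw_m\to\infty$.

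To recover \eqref{eq:WZ}, define $h$ with $\delta/2$ in place of $\delta$. Outside $\{1/u\le\mu+\delta\}$ we then have $w\ge\frac12(1/u-\mu)$, and an edge entering this set contributes at most $\ln(1+\sqrt\delta)$ to $h^{\rm WZ}$. Thus $h^{\rm WZ}_n\le\sqrt{2d}\,h_n+\ln(1+\sqrt\delta)$, and \eqref{eq:Agmon} gives \eqref{eq:WZ} with $c_1=\sqrt{2/d}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:Agmon}]
We may assume $\cH_\mu\ne\{0\}$. Let $\Pi$ be the orthogonal projection onto $\cH_\mu$. For a function $\zeta\ge0$, let $\varphi$ maximize $\|\zeta\varphi\|^2$ on the unit sphere of $\cH_\mu$, and call the maximum $\lambda$. Then $\Pi\zeta^2\varphi=\lambda\varphi$. Since $H\varphi\in\cH_\mu$,
\begin{equation}\label{eq:max}
\ipc{\zeta^2\varphi}{H\varphi}=\lambda\ipc{\varphi}{H\varphi}\le\mu\lambda .
\end{equation}
Lemma \ref{lem:UP} applies with $g=h$. Note that $W-w$ equals $\mu+\delta$ outside $J$ and is non-negative on $J$.

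First take $\zeta=e^h$. As $h=0$ on $J$, the lemma and \eqref{eq:max} give
\[
\mu\lambda\ge(\mu+\delta)\sum_{n\notin J}e^{2h_n}\varphi_n^2\ge(\mu+\delta)(\lambda-1).
\]
Hence $\lambda\le1+\mu/\delta$, which is \eqref{eq:Agmon}.

Now let $\theta=1$ and take $\zeta=e^h\1_{M\setminus J}$. Put $\varphi'=\1_{M\setminus J}\varphi$ and $\varphi''=\1_J\varphi$. Edges that touch $J$ have $\sigma=0$, so $h$ vanishes at the neighbors of $J$. Therefore
\[
\mu\lambda\ge\ipc{e^{2h}\varphi'}{H\varphi'}+\ipc{\varphi'}{H\varphi''}\ge(\mu+\delta)\lambda-2d\|\varphi'\|\|\varphi''\|\ge(\mu+\delta)\lambda-d .
\]
This is \eqref{eq:Agmon2}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Take $\theta=1/2$ and $\delta=\mu$. By \eqref{eq:N} and \eqref{eq:Agmon}, $\cN_n(\mu)\le2e^{-2h_n}$. We have $J\subset\{1/u\le4\mu\}$, and $w\ge1/(4u)$ wherever $1/u>8\mu$.

Follow a minimizing path in \eqref{eq:h} up to its first site $m$ with $1/u_m\le8\mu$. By Lemma \ref{lem:compare}, $\ell\le4\sqrt d\,\sigma$ on all edges of this part of the path, except possibly the last one, $m'\sim m$. There $u_{m'}<u_m$ and $(u_{m'}u_m)^{-1/4}\le\sqrt{8\mu}\,(u_m/u_{m'})^{1/4}$, so
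\[
\ell(m',m)\le\ln(1+\sqrt{8\mu})+\tfrac54\ln\frac{u_m}{u_{m'}}\le\ln(1+\sqrt{8\mu})+\tfrac52\sigma(m',m).
\]
Hence $D_n(8\mu)\le4\sqrt d\,h_n+\ln(1+\sqrt{8\mu})$. It remains to note that $2(1+\sqrt{8\mu})^{1/2}\le3+2\mu$.
\end{proof}

\subsection{A Harnack inequality in the landscape distance}\label{sec:Harnack}

We work in the general setting of Section \ref{sec:pre}. For a path $\gamma_0\sim\dots\sim\gamma_p$ in $\Omega$, put $|\gamma|=\sum_{i=1}^p\ell(\gamma_{i-1},\gamma_i)$.

\begin{theorem}\label{thm:Harnack}
Let $u$ and $f$ be positive bounded functions on $\Omega$ with $H_\Omega u=1$ and $H_\Omega f\ge0$. Let $U=2+\sup u$. Then for every path $\gamma$ in $\Omega$,
\[
|\ln f_{\gamma_0}-\ln f_{\gamma_p}|\le C\,|\gamma|+C\ln U .
\]
\end{theorem}

Write $F=\ln f$. The usual chain of balls is not available, because $V$ may be very large close to $\gamma$. Instead, we attach to each site $x$ of the path a value $a_x$ of $F$ that the killed walk from $x$ has a reasonable chance to see. We show that values near $a_x$ occupy a definite fraction of several dyadic cubes around $x$. The range of the $a_x$ is then bounded by the number of cubes involved, and this number is bounded by $C(|\gamma|+\ln U)$.

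We need six lemmas. The first is the only place where $H_\Omega f\ge0$ is used.

\begin{lem}\label{lem:slow}
For $x\in\Omega$, $0\le s\le t$ and $\Lambda\ge0$,
\[
\sum_{\substack{y,z\in\Omega\\|F_y-F_z|>\Lambda}}q_s(x,y)\,p_{t-s}(y,z)\le C\Big(\frac{1+t}{1+s}\Big)^{d/2}e^{-2\Lambda/(d+2)} .
\]
\end{lem}

\begin{proof}
Since $H_\Omega f\ge0$, we have $P_{t-s}f\le f$. For each $y$, the sum of $p_{t-s}(y,z)$ over $\{z:F_z>F_y+\Lambda\}$ is therefore at most $e^{-\Lambda}$. Let $R=e^{\Lambda/(d+2)}$ and $B=B(x,R\sqrt{1+t})$. By the symmetry of $p_{t-s}$ and by \eqref{eq:free}, the terms with $y,z\in B$ contribute at most
\[
C(1+s)^{-d/2}\cdot2e^{-\Lambda}\,\#B\le C\Big(\frac{1+t}{1+s}\Big)^{d/2}R^de^{-\Lambda}.
\]
The other terms contribute at most $\PP_x(X_s\notin B)+\PP_x(X_t\notin B)\le4dR^{-2}$. Finally, $R^de^{-\Lambda}=R^{-2}=e^{-2\Lambda/(d+2)}$.
\end{proof}

Let $T\ge0$ and $L\ge1$. We say that a level $a\in\R$ is \emph{$(T,L)$-visible from $x$} if
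\[
\sum_{y\in\Omega:\ |F_y-a|\le L}p_T(x,y)\ge e^{-L}.
\]
This property is preserved when $L$ increases.

\begin{lem}[Existence of a visible level]\label{lem:exist}
If $T,L\ge1$ and $S_x(2T)\ge e^{-L}$, then some level is $(T,CL)$-visible from $x$.
\end{lem}

\begin{proof}
By assumption, $\sum_{y,z}p_T(x,y)p_T(y,z)\ge e^{-L}$. Let $B=B(x,(16dTe^L)^{1/2})$. The terms with $z\notin B$ contribute at most $e^{-L}/4$. By Lemma \ref{lem:slow}, so do the terms with $|F_y-F_z|>\Lambda$, if $\Lambda=CL$ with $C$ large. In the remaining terms we use $p_T(y,z)\le CT^{-d/2}$, and obtain
\[
\sum_{z\in B\cap\Omega}\ \sum_{y:\,|F_y-F_z|\le\Lambda}p_T(x,y)\ge C^{-1}T^{d/2}e^{-L}.
\]
Since $\#B\le Ce^{dL/2}T^{d/2}$, the inner sum is at least $e^{-CL}$ for some $z$. Take $a=F_z$.
\end{proof}

\begin{lem}[Visible levels are close]\label{lem:unique}
Let $T\le T'$. If $a$ is $(T,L)$-visible from $x$ and $a'$ is $(T',L)$-visible from $x$, then
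\[
|a-a'|\le C\Big(L+\ln\frac{1+T'}{1+T}\Big).
\]
\end{lem}

\begin{proof}
Let $Y=\{y\in\Omega:|F_y-a|\le L\}$, and define $Y'$ in the same way from $a'$. Start the free walk at $x$. For $0\le t\le T$ put
\[
Z_t=(P_{T-t}\1_Y)(X_t),\qquad Z'_t=(P_{T'-t}\1_{Y'})(X_t),
\]
with the value $0$ if $X_t\notin\Omega$. We first find a time at which both variables are nearly constant.

We have $0\le Z_t\le1$. Since $p\le q$, we also have $Z_s\le\EE[Z_t\mid X_s]$ for $s\le t$. In particular, $\EE Z_t\ge Z_0\ge e^{-L}$. Let $2t\le T$. The variable $Z_{2t}$ is a function of the sum of the independent, identically distributed increments $X_t-x$ and $X_{2t}-X_t$. The conditional expectations of $Z_{2t}-\EE Z_{2t}$ given either increment have the same norm. They are its projections onto two orthogonal subspaces of $L^2$, namely the centered functions of each increment. Hence $\Var\EE[Z_{2t}\mid X_t]\le\frac12\Var Z_{2t}$. (This is the simplest case of the maximal correlation inequality of \cite{DKS}.) It follows that
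\[
\EE Z_t^2\le(\EE Z_{2t})^2+\tfrac12\Var Z_{2t}=\EE Z_{2t}^2-\tfrac12\Var Z_{2t}.
\]
Let $t_j=2^{-j}T$ and $\varepsilon_j=\Var Z_{t_j}/\EE Z_{t_j}^2$ for $j\ge0$. Iteration gives $e^{-2L}\le\prod_j(1-\varepsilon_j/2)$, so $\sum_j\varepsilon_j\le4L$. The same bound holds for the numbers $\varepsilon'_j$ defined from $Z'$ at the same times $t_j$. Thus there is $j\le160L$ with $\varepsilon_j+\varepsilon_j'\le1/20$.

Put $s=t_j$. By Chebyshev's inequality,
\[
\PP\big(Z_s<\tfrac12\EE Z_s\big)\le\frac{4\varepsilon_j}{1-\varepsilon_j}<\frac14,
\]
and likewise for $Z'_s$. So the event $\mathcal A=\{\min(Z_s,Z_s')\ge e^{-L}/2\}$ has probability greater than $1/2$. On this event $X_s\in\Omega$.

By Markov's inequality and Lemma \ref{lem:slow},
\begin{align*}
\PP\big(\mathcal A,\ |F_{X_s}-a'|>L+\Lambda\big)&\le2e^L\sum_{|F_y-a'|>L+\Lambda}\ \sum_{z\in Y'}q_s(x,y)p_{T'-s}(y,z)\\
&\le Ce^L\Big(\frac{1+T'}{1+s}\Big)^{d/2}e^{-2\Lambda/(d+2)} .
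\end{align*}
The final bound also holds for $a$, because $T\le T'$. Since $1+s\ge2^{-160L}(1+T)$, both probabilities are at most $1/4$ for $\Lambda=C(L+\ln\frac{1+T'}{1+T})$. Hence there is a site $y$ at which $F_y$ is within $L+\Lambda$ of both $a$ and $a'$.
\end{proof}

\begin{lem}[Visible levels occupy volume]\label{lem:volume}
For every $\kappa\ge1$ there is $A=A(d,\kappa)\geq1$ with the following property. Let $k\ge0$ and $N\ge1$ be integers, and let $a$ be $(4^{k+N},\kappa N)$-visible from $x$. Then
\[
\sum_{j=k+1}^{k+N}2^{-jd}\,\#\{y\in\Omega\cap B(x,A2^j):\ |F_y-a|\le AN\}\ge\frac NA .
\]
\end{lem}

\begin{proof}
The index $j$ runs from $k+1$ to $k+N$. Put $t_j=4^j$, $T=t_{k+N}$ and $L=\kappa N$. Choose $\Lambda=CL$ so that the bound of Lemma \ref{lem:slow}, with $s=t_j$ and $t=T$, is at most $e^{-L}/(2N)$ for every $j$. This is possible because $T/t_j\le4^N$. Let $\Sigma=\{y\in\Omega:|F_y-a|\le L+\Lambda\}$.

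With probability at least $e^{-L}$, the killed walk from $x$ is alive at time $T$ and at a site where $|F-a|\le L$. For each $j$, the probability that this happens and that its position at time $t_j$ is outside $\Sigma$ is at most $e^{-L}/(2N)$. Since $p\le q$, the free walk satisfies
\begin{equation}\label{eq:stay}
\PP_x(X_{t_j}\in\Sigma\text{ for all }j)\ge e^{-L}/2 .
\end{equation}

Set $t_k=0$ and $\xi_j=2^{-j}|X_{t_j}-X_{t_{j-1}}|_\infty$. These variables are independent, $\EE e^{\xi_j}\le C$ by \eqref{eq:free}, and $\sum_j2^{-j}|X_{t_j}-x|_\infty\le2\sum_j\xi_j$. If $X_{t_j}\notin B(x,A2^j)$ for more than $N/2$ indices, then $\sum_j\xi_j\ge AN/4$. This has probability at most $C^Ne^{-AN/4}$, which is at most $e^{-L}/4$ for large $A=A(d,\kappa)$.

Let $\Sigma_j=\Sigma\cap B(x,A2^j)$. By \eqref{eq:stay} and the pigeonhole principle, there is a set $I$ of at least $N/2$ indices such that
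\[
8^{-N}e^{-\kappa N}\le2^{-N}\frac{e^{-L}}4\le\PP_x(X_{t_j}\in\Sigma_j\text{ for all }j\in I)\le\prod_{j\in I}\big(C2^{-jd}\#\Sigma_j\big).
\]
The last step uses the Markov property, \eqref{eq:free}, and $t_j-t_{j-1}\ge\frac34\,4^j$. By the arithmetic-geometric mean inequality, the average of $C2^{-jd}\#\Sigma_j$ over $I$ is at least $e^{-2\kappa}/64$. The lemma follows after increasing $A$.
\end{proof}

We now bring in the landscape. For $x\in\Omega$ put
\[
b_x=\ln(1+u_x^{-1/2}),\qquad k_x=\max\{0,\lfloor\log_4u_x\rfloor-2\}.
\]
For $x\sim y$ we have $u_x^{-1/2}=(u_xu_y)^{-1/4}(u_y/u_x)^{1/4}$, so $b_x\le\ell(x,y)$. Hence every path with at least one edge satisfies
\begin{equation}\label{eq:b}
\sum_{i=0}^pb_{\gamma_i}\le2|\gamma| .
\end{equation}

\begin{lem}[Choice of scales]\label{lem:scale}
For each $x\in\Omega$ there are an integer $N_x\ge0$, a time $T_x\le4U$ and a level $a_x$ such that, with $L_x=N_x+b_x$,
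\begin{enumerate}
\item[(i)] $T_x=4^{k_x+N_x}$ if $N_x\ge1$, and $T_x=k_x=0$ if $N_x=0$;
\item[(ii)] $L_x\ge1/5$ and $\ln(2d+v_x)\le C_1L_x$;
\item[(iii)] $a_x$ is $(T_x,C_1L_x)$-visible from $x$;
\item[(iv)] $|a_x-a_y|\le C_2(L_x+L_y)$ whenever $x\sim y$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $k=k_x$ and $t_N=2\cdot4^{k+N}$. We take $C_1\ge5$.

\smallskip\noindent{\bf Case I:} $\int_0^{t_1}S_x>u_x/2$. Then $u_x<16\cdot4^k$. By the definition of $k$, this forces $u_x<16$ and $k=0$. So $b_x>\ln(5/4)>1/5$ and $t_1=8$. Integrating \eqref{eq:S} gives $u_x/2\le(1+16d)/(2d+v_x)$, and hence $\ln(2d+v_x)\le Cb_x$. Properties (i)--(iii) hold with $N_x=T_x=0$ and $a_x=F_x$.

\smallskip\noindent{\bf Case II:} $\int_0^{t_1}S_x\le u_x/2$. Let $N_*$ be the least $N\ge1$ with $t_N\ge U$. By \eqref{eq:uS} at time $t_{N_*}$ and the monotonicity of $S_x$,
\[
\frac{u_x}2\le\sum_{N=1}^{N_*}3t_NS_x(t_N).
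\]
Choose $N=N_x$ for which the $N$th term is at least $2^{-N}u_x/2$, and let $T_x=4^{k+N}$. Then $T_x\le4U$. Since $4^{-k}u_x\ge\min(1,u_x)\ge e^{-2b_x}$,
\[
S_x(2T_x)\ge\tfrac1{12}\,8^{-N}e^{-2b_x}\ge e^{-CL_x}.
\]
Lemma \ref{lem:exist} provides $a_x$ with (iii). By \eqref{eq:S}, $S_x(2T_x)\le(2d+1)/(2d+v_x)$, which gives (ii).

\smallskip
To prove (iv), let $L=L_x+L_y$ and $\lambda=2d+\max(v_x,v_y)$, so that $\ln\lambda\le C_1L$. By \eqref{eq:jump}, $p_{1/\lambda}(x,y)\ge1/(e\lambda)$. Hence $a_y$ is $(T_y+1/\lambda,CL)$-visible from $x$. The landscape equation at $x$ and at $y$ gives $\lambda^{-1}\le u_x/u_y\le\lambda$, so $|k_x-k_y|\le CL$. By (i), the logarithms of $1+T_x$ and $1+T_y+1/\lambda$ differ by at most $CL$. Now apply Lemma \ref{lem:unique} at $x$.
\end{proof}

A dyadic cube of side $2^j$ is a set $2^jz+\{0,\dots,2^j-1\}^d$ with $z\in\Z^d$. Given a path $\gamma$, let $\cQ_j$ be the family of dyadic cubes of side $2^j$ that contain a site $x$ of $\gamma$ with $k_x<j$. Let $\cQ$ be the union of the $\cQ_j$ over $1\le j\le\log_4(4U)$.

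\begin{lem}[Counting cubes]\label{lem:cubes}
If $\gamma$ has at least one edge, then $\#\cQ\le C(|\gamma|+\ln U)$.
\end{lem}

\begin{proof}
Let $z_i=\log_4u_{\gamma_i}$ and $R(\zeta)=\#\{i\ge1:z_i<\zeta\le z_{i-1}\}$. The second term of \eqref{eq:ell} gives
\[
\int_\R R(\zeta)\,d\zeta\le\sum_i|z_i-z_{i-1}|\le|\gamma| .
\]
Fix $j\ge1$ and $\zeta\in[j+2,j+3]$. If $k_{\gamma_i}<j$, then $z_i<\zeta$. The set $\{i:z_i<\zeta\}$ consists of at most $1+R(\zeta)$ runs of consecutive indices. A run of $r$ indices can be cut into at most $1+2^{-j}r$ pieces of at most $2^j$ consecutive indices. The sites of each piece meet at most $2^d$ dyadic cubes of side $2^j$. Averaging over $\zeta$, we get
\[
\#\cQ_j\le2^d\Big(1+\int_{j+2}^{j+3}R(\zeta)\,d\zeta+2^{-j}\#\{i:z_i<j+3\}\Big).
\]
Sum over $1\le j\le\log_4(4U)$. In the last term, the index $i$ contributes in total at most $\min(1,16u_{\gamma_i}^{-1/2})\le Cb_{\gamma_i}$. The claim now follows from \eqref{eq:b}.
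\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Harnack}]
We may assume $p\ge1$. Let $A$ be the constant of Lemma \ref{lem:volume} for $\kappa=2C_1$. For $Q\in\cQ_j$, let $Q^*$ be the set of sites of $\Omega$ within $|\cdot|_\infty$-distance $A2^j$ of $Q$. Define a measure on $\R$ by
\[
\mathfrak m=\sum_{i=0}^pb_{\gamma_i}\,\delta_{a_{\gamma_i}}+\sum_{Q\in\cQ}\frac1{\#Q}\sum_{y\in Q^*}\delta_{F_y},
\]
where $\delta_a$ is the unit mass at $a$. By \eqref{eq:b} and Lemma \ref{lem:cubes},
\begin{equation}\label{eq:mass}
\mathfrak m(\R)\le C(|\gamma|+\ln U).
\end{equation}

Let $C_3=\max(C_2,A)$. For each site $x$ of $\gamma$ put $I_x=[a_x-C_3L_x,\,a_x+C_3L_x]$. We claim that
\begin{equation}\label{eq:interval}
\mathfrak m(I_x)\ge L_x/(2A).
\end{equation}
If $N_x\le b_x$, the first part of $\mathfrak m$ gives $\mathfrak m(I_x)\ge b_x\ge L_x/2$. Otherwise $N_x\ge1$ and $L_x\le2N_x$, so $a_x$ is $(4^{k_x+N_x},2C_1N_x)$-visible from $x$. For $k_x<j\le k_x+N_x$, the dyadic cube $Q$ of side $2^j$ that contains $x$ belongs to $\cQ$, and $Q^*\supset\Omega\cap B(x,A2^j)$. Lemma \ref{lem:volume} gives $\mathfrak m(I_x)\ge N_x/A$. This proves \eqref{eq:interval}.

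By Lemma \ref{lem:scale}(iv), the intervals of consecutive sites intersect. The union of all the $I_x$ is thus an interval containing $a_{\gamma_0}$ and $a_{\gamma_p}$. A minimal subfamily with the same union covers each point at most twice. Summing \eqref{eq:interval} over this subfamily, we obtain
\[
|a_{\gamma_0}-a_{\gamma_p}|\le8AC_3\,\mathfrak m(\R).
\]

Finally, let $x$ be an endpoint of $\gamma$. The level $F_x$ is $(0,1)$-visible from $x$. Lemma \ref{lem:unique} and $T_x\le4U$ give
\[
|F_x-a_x|\le C\big(L_x+\ln(1+T_x)\big)\le C(b_x+\ln U).
\]
The last two bounds, together with \eqref{eq:b} and \eqref{eq:mass}, prove the theorem.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

We return to the torus $M$.

\begin{proof}[Proof of Theorem \ref{thm:Harnack-intro}]
Lift a shortest path from $n$ to $m$ to $\Z^d$, and apply Theorem \ref{thm:Harnack} to the periodic extensions of $u$ and $f$. This gives \eqref{eq:Harnack-intro}.

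Now take $f=G(\cdot,m)$. We have $(2d+v_m)G(m,m)\ge1$ and $(2d+v_m)u_m\le1+2dU$. Hence \eqref{eq:Harnack-intro} gives $G(n,m)\ge U^{-C}e^{-C\rho(n,m)}u_m$. Exchanging $n$ and $m$ and taking the geometric mean, we get the lower bound in \eqref{eq:Green}.

For the upper bound, use Lemma \ref{lem:UP} with $\theta=1/2$, $w=1/(4u)$, $\varphi=G(\cdot,m)$ and $g=\rho(\cdot,m)/(4\sqrt d)$. Lemma \ref{lem:compare} shows that this $g$ is allowed. We obtain
\[
\frac{e^{2g_n}G(n,m)^2}{4u_n}\le\ipc{e^{2g}\varphi}{H\varphi}=G(m,m)\le u_m .\qedhere
\]
\end{proof}

Next we show that the low energy modes are present at every site of an effective well. This is a pointwise form of the known bound $\mu_1\max u\le C$; compare \cite{BC}.

\begin{lem}\label{lem:well}
There is $C_4\ge1$ such that $1/u_m\le E$ implies $\cN_m(C_4E)\ge\big((2+E)U\big)^{-C}$.
\end{lem}

\begin{proof}
Let $\omega(t)=\min(K,\sqrt{1+t})^d$. Comparison with the free heat kernel on $M$ gives
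\[
p^M_t(m,m)\le\Big(\frac1K\sum_{j=0}^{K-1}e^{-4t\sin^2(\pi j/K)}\Big)^d\le\frac C{\omega(t)} .
\]
Fix $E'>0$, and put $\nu=\cN_m(E')$ and $\varepsilon(t)=\omega(t)\nu+e^{-tE'}$. Splitting the eigenfunction expansion at $E'$, we find
\[
\sum_yp^M_t(m,y)^2=p^M_{2t}(m,m)\le\nu+e^{-tE'}p^M_t(m,m)\le\frac{C\varepsilon(t)}{\omega(t)} .
\]
For $R\ge1$, the ball of radius $R\sqrt{1+t}$ around $m$ in $M$ has at most $(3R)^d\omega(t)$ sites. Use the Cauchy--Schwarz inequality inside this ball and \eqref{eq:free} outside it. The result is
\[
S_m(t)\le CR^{d/2}\varepsilon(t)^{1/2}+2dR^{-2}.
\]
If $\varepsilon(t)\le1$, the choice $R=\varepsilon(t)^{-1/(d+4)}$ gives $S_m(t)\le C\varepsilon(t)^\beta$ with $\beta=2/(d+4)$. If $\varepsilon(t)>1$, this bound is trivial. By \eqref{eq:uS} with $t=U$ and the monotonicity of $S_m$,
\[
\frac1E\le u_m\le2\int_0^US_m(t)\,dt\le C_5\,U\big((1+U)^{d/2}\nu\big)^\beta+\frac{C_5}{E'}
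\]
for some $C_5\ge1$. Take $C_4=2C_5$ and $E'=C_4E$. Then $\nu\ge(2C_5EU)^{-1/\beta}(1+U)^{-d/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $E=\mu/(2C_4)$. If $D_n(E)=\infty$ there is nothing to prove. Otherwise choose $m$ with $1/u_m\le E$ and $\rho(n,m)=D_n(E)$. Let $\Gamma=U^Ce^{C\rho(n,m)}$, with $C$ as in \eqref{eq:Harnack-intro}.

For $t\ge0$ and $y\in M$, the function $f=H^{-1}e^{-tH}\1_{\{y\}}$ is positive and satisfies $Hf\ge0$. Hence $f_n\ge\Gamma^{-1}f_m$. Squaring and summing over $y$ gives
\[
\sum_j\mu_j^{-2}e^{-2t\mu_j}\big(\varphi^{(j)}_n\big)^2\ge\Gamma^{-2}\sum_j\mu_j^{-2}e^{-2t\mu_j}\big(\varphi^{(j)}_m\big)^2 .
\]
Since $\mu_j\ge1/U$, the left side is at most $U^2(\cN_n(\mu)+e^{-2t\mu})$. On the right side, keep only the terms with $\mu_j\le\mu/2$. We obtain
\[
\cN_n(\mu)\ge\eta\,e^{-t\mu}-e^{-2t\mu},\qquad\text{where }\ \eta=\frac{\cN_m(\mu/2)}{(\Gamma U\mu/2)^2}.
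\]
Here $0<\eta\le1$, by Lemma \ref{lem:well} and because $U\mu/2\ge C_4Eu_m\ge1$. Choose $t$ with $e^{-t\mu}=\eta/2$. Then $\cN_n(\mu)\ge\eta^2/4$, and Lemma \ref{lem:well} gives
\[
\cN_n(\mu)\ge\big((2+\mu)U\big)^{-C}e^{-CD_n(E)} .
\]
As $D_n$ is non-increasing, this implies the lower bound in \eqref{eq:main} once $C\ge2C_4$.
\end{proof}

\subsection{The dual landscape and the top of the spectrum}\label{sec:dual}

Suppose that $\wt v=V_{\max}-v$ is not identically zero. Let $\wt H=-\Delta+\wt V$ and $\wt H\wt u=1$. Define $\wt U$, $\wt h_n$ and $\wt D_n$ from $\wt v$ and $\wt u$ as before. For $\mu>0$, let $\cH^{\rm top}_\mu$ be the span of the eigenfunctions of $H$ with eigenvalue at least $4d+V_{\max}-\mu$. Let $\cN^{\rm top}_n(\mu)$ be their total density at $n$.

\begin{theorem}\label{thm:dual}
For every $K\ge3$, Theorem \ref{thm:Agmon} and the upper bound in \eqref{eq:main} hold for $\cH^{\rm top}_\mu$ and $\cN^{\rm top}_n(\mu)$, with the wells and distances defined from $\wt v$ and $\wt u$. If $K$ is even, the lower bound in \eqref{eq:main} holds as well, with $\wt U$ and $\wt D_n$.
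\end{theorem}

\begin{proof}
The matrix $\wh H=4d+V_{\max}-H$ has diagonal entries $2d+\wt v_n$, and its entries between neighbors equal $+1$. So it arises from $\wt H$ by changing the signs of the off-diagonal entries. Also, $\cH_\mu^{\rm top}$ is its spectral subspace for $(-\infty,\mu]$. Lemma \ref{lem:UP}, for the potential $\wt v$, applies to $\wh H$. The proofs in Section \ref{sec:Agmon} therefore hold with $\wh H$ in place of $H$.

If $K$ is even, multiplication by $(-1)^{n_1+\dots+n_d}$ conjugates $\wh H$ to $\wt H$, as in \cite{LMF,WZ}. Then $\cN_n^{\rm top}$ is the density \eqref{eq:N} for $\wt H$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The matrix $\wt H$ is the comparison matrix of $\wh H$; landscapes of comparison matrices were used in \cite{Le}. For odd $K$ the lower bound fails. Indeed, let $\wt v\equiv\varepsilon$ and $\mu=C\varepsilon$. Then $\wt D_n(\mu/C)=0$, but $\cH^{\rm top}_\mu=\{0\}$ for small $\varepsilon$, because the largest eigenvalue of $-\Delta$ is less than $4d$.
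\end{remark}

\section{Dirichlet boundary condition}\label{sec:diri}

Let $M$ be a cube in $\Z^d$, or more generally any finite connected subset. Let $H^{\rm D}=H_M$ be the operator of Section \ref{sec:pre} with $\Omega=M$. It is positive definite for every $v\ge0$, including $v\equiv0$. Its inverse has positive entries, so $u=(H^{\rm D})^{-1}1>0$. All edges and paths are now taken inside $M$.

\begin{theorem}
Theorems \ref{thm:main}, \ref{thm:Harnack-intro} and \ref{thm:Agmon} hold for $H^{\rm D}$, with constants that depend only on $d$. All the bounds of Theorem \ref{thm:dual} hold too, with no parity condition.
\end{theorem}

\begin{proof}
Sections \ref{sec:UP} and \ref{sec:Agmon} use only the landscape equation and the fact that a site has at most $2d$ neighbors. Theorem \ref{thm:Harnack} applies directly with $\Omega=M$. In Lemma \ref{lem:well}, replace $p_t^M$ by $p_t$ and $\omega(t)$ by $(1+t)^{d/2}$; the bound $p_t(m,m)\le C/\omega(t)$ then follows from \eqref{eq:free}. The rest of Section \ref{sec:lower} is unchanged. Finally, multiplication by $(-1)^{n_1+\dots+n_d}$ always conjugates $4d+V_{\max}-H^{\rm D}$ to the Dirichlet operator with potential $V_{\max}-v$.
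\end{proof}

\section{An example with thin barriers}\label{sec:example}

We show that the second term of \eqref{eq:ell} cannot be left out. Let $a>8$ be an even integer, let $q\ge1$ be an integer, and put $r=a^2$ and $K=ar+2qr$. On the torus $M$, in any dimension, set
\[
v_n=1\ \text{ if }n_1\in\{0,r,2r,\dots,2qr\},\qquad v_n=0\ \text{ otherwise}.
\]
The barriers cut $M$ into $2q$ short gaps of width $r$ and one long gap of width $ar$.

The landscape depends only on $n_1$. Let $\beta_j$ be its value on the $j$th barrier, and let $r_j$ be the width of the following gap. At distance $i$ into that gap,
\begin{equation}\label{eq:ex-u}
u=\Big(1-\frac i{r_j}\Big)\beta_j+\frac i{r_j}\beta_{j+1}+\frac{i(r_j-i)}2,\qquad0\le i\le r_j .
\end{equation}
On the barrier, the landscape equation becomes
\[
\beta_j+\frac{\beta_j-\beta_{j+1}}{r_j}+\frac{\beta_j-\beta_{j-1}}{r_{j-1}}=\frac{r_j+r_{j-1}}2 .
\]
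Evaluating this at the largest and the smallest $\beta_j$ gives $r\le\beta_j\le ar$. Hence $U\le a^6$. In a short gap, $u\le ar+r^2/8<r^2/4$ everywhere, and $u\ge r^2/8$ at the middle.

Let $\mu=r^{-2}$. The space $\cH_\mu$ is not trivial, since a sine arch on the long gap has Rayleigh quotient at most $\pi^2/(ar)^2<\mu$. Fix a site $n$ with $n_1=qr$.

Apply Theorem \ref{thm:Agmon} with $\theta=1/2$ and $\delta=\mu$. The set $J\subset\{u\ge r^2/4\}$ lies in the long gap, so every path from $n$ to $J$ crosses $q$ short gaps. In each of them, $\ln u$ rises and then falls by at least $\ln(a/8)$. By Lemma \ref{lem:compare}, $h_n\ge q\ln(a/8)$. Therefore
\begin{equation}\label{eq:ex-upper}
\cN_n(\mu)\le2\,e^{-2q\ln(a/8)} .
\end{equation}

Now consider the straight path from $n$ to a site $m$ in the middle of the long gap, where $1/u_m\le8\mu/a^2$. We have $\sum_{0<i<r_j}(i(r_j-i))^{-1/2}\le\pi$. By \eqref{eq:ex-u}, the sum of $u^{-1/2}$ along this path is thus at most $(\sqrt2\,\pi+1)(q+1)\le6(q+1)$. At any non-negative energy, the edge lengths built from $1/u$ in \cite{WZ,FMT} are at most the average of $u^{-1/2}$ over the two endpoints. So is the first term of \eqref{eq:ell}. In all these distances, $n$ is within $6(q+1)$ of the wells $\{1/u\le8\mu/a^2\}$.

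The decay rate per gap provided by those distances is therefore bounded independently of $a$, whereas the rate in \eqref{eq:ex-upper} tends to infinity with $a$. Distances built from $V$ itself, as in \cite{St}, give no growth in $q$ at all, since every site is within one step of $\{v=0\}$.

If the lower bound in \eqref{eq:main} held without the second term of \eqref{eq:ell}, then for $a^2\ge8C$ and all $q$ we would have
\[
(3a^6)^{-C}e^{-6C(q+1)}\le2\,e^{-2q\ln(a/8)} .
\]
This fails for large $q$ as soon as $\ln(a/8)>3C$.

With both terms, the same path gives $\rho(n,m)\le Cq\ln a$, because $u$ is concave on each gap and $1\le u\le a^6$. For large $a$, Theorem \ref{thm:main} and \eqref{eq:ex-upper} then show that $-\ln\cN_n(\mu)$ is comparable to $q\ln a$.

\end{document}
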